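\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\EGZ}{\mathsf{EGZ}}
\newcommand{\D}{\mathsf{D}}

\title[Erd\H os--Ginzburg--Ziv in Higher Degree]{The Erd\H os--Ginzburg--Ziv Theorem for Elementary Symmetric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $m \geq 2$. We prove that if $n$ is prime to $m$, then among any $2n + O(n^{1-1/(12m)})$ integers there are $n$ whose $m$th elementary symmetric polynomial is divisible by $n$. The constant $2$ is best possible. A version for arbitrary moduli determines asymptotically the higher degree Davenport constant of Caro, Girard and Schmitt modulo every prime power.
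\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and Terminology}

By a \textbf{sequence} we mean a finite list in which order is disregarded. For a sequence $X$ in a commutative ring, $e_k(X)$ is the coefficient of $x^k$ in $\prod_{a \in X}(1+ax)$, and $\sigma_k(X) = \sum_{a \in X} a^k$. We write $\ord_p$ for the $p$-adic valuation and $\omega(n)$ for the number of primes dividing $n$.

An integer $m \geq 2$ is fixed throughout. Unless we say otherwise, constants depend only on $m$. Following \cite{CGS} and \cite{CS}, for $n,t \in \Z^+$ we define two invariants.

The \textbf{Erd\H os--Ginzburg--Ziv constant of degree $m$}, written $\EGZ(t,n,m)$, is the least $\ell$ such that every sequence of $\ell$ integers has a subsequence $X$ with $\#X = t$ and $n \mid e_m(X)$. It is $\infty$ if there is no such $\ell$.

The \textbf{Davenport constant of degree $m$}, written $\D(n,m)$, is defined in the same way, with $\#X \geq m$ in place of $\#X = t$.

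Finally we put
\[ N = N(n,m) = \prod_{p \mid n} p^{\ord_p(nm)}. \]
Thus $n \mid N \mid nm$, and $N = n$ exactly when $\gcd(n,m) = 1$.

\subsection{Prior Results}

The linear case is classical.

\begin{thm}[Erd\H os--Ginzburg--Ziv \cite{EGZ}]
\label{EGZTHM}
Among any $2n-1$ integers there are $n$ whose sum is divisible by $n$.
\end{thm}

Bialostocki and Luong \cite{BL09}, \cite{BL14} replaced the sum by quadratic and cubic symmetric polynomials; see also \cite{GLNO}. Caro, Girard and Schmitt \cite{CGS} introduced $\D(n,m)$. Caro and Schmitt then introduced $\EGZ(t,n,m)$ and proved the following bounds.

\begin{thm}[Caro--Schmitt \cite{CS}]
\label{CSTHM} \mbox{} \\
a) For $t \geq m$ we have $\EGZ(t,n,m) \geq t + \D(n,m) - m$. \\
b) If $n$ is odd and $r \mid n \mid r^2$, then $\EGZ(n,n,2) \leq 2n+2r-3$ and $\D(n,2) \leq n+r$. \\
c) If $3 \nmid n$, then $\EGZ(n,n,3) \leq 4n-3$. \\
d) If $\gcd(n,m!) = 1$, then $\EGZ(n,n,m)$ is at most the least length forcing a zero-sum subsequence of length $n$ in $(\Z/n\Z)^{\lceil (m+1)/2 \rceil}$. \\
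e) If $p$ is prime, $r \geq s$ and $p^r > m(p^s-1)$, then $\EGZ(p^r,p^s,m) \leq p^r + m(p^s-1)$. Equality holds when $m = p^u$ and $r \geq s+u$.
\end{thm}

Part e) comes from the restricted variable Chevalley Theorem of Schauz \cite{Schauz} and Brink \cite{Brink}. Caro and Schmitt pose the problem of bounding $\EGZ(n,n,m)$ from above and below for general $n$ and $m$. For a prime $p$, Theorem \ref{CSTHM} places $\EGZ(p,p,2)$ between about $2p$ and $4p$. The gap widens with $m$, since by a construction of Harborth \cite{Harborth} the bound in part d) exceeds $2^{(m+1)/2}(n-1)$. The later papers \cite{CD}, \cite{CDF} treat a different regime, that of vector spaces of large dimension over a finite field.

\subsection{The Main Theorem}

We first state the case closest to Theorem \ref{EGZTHM}. Put
\[ \eta = \frac{1}{12m}. \]

\begin{thm}
\label{SPECIAL}
If $\gcd(n,m) = 1$, then $\EGZ(n,n,m) \leq 2n + O(n^{1-\eta})$.
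\end{thm}

So to first order the degree has no effect. For general $n$ the role of the modulus is taken by $N$.

\begin{thm}[Main Theorem]
\label{MAIN}
Let $n \in \Z^+$, and let $t$ be a positive multiple of $N$. \\
a) We have
\[ \EGZ(t,n,m) \leq t + N + O(n^{1-\eta}). \]
b) There is a constant $p_1 = p_1(m)$ such that $\EGZ(t,n,m) \geq t+N-m$, and hence
\[ \EGZ(t,n,m) = t + N + O(n^{1-\eta}), \]
in each of the following cases: \\
(i) $n$ is a prime power; \\
(ii) $m = 2$ and $n$ is odd and squarefree; \\
(iii) $m \geq 3$ and every prime divisor of $n$ exceeds $p_1$.
\end{thm}

Theorem \ref{SPECIAL} is the case $t = N = n$ of part a).

\begin{remark}
The Main Theorem is an asymptotic result, and we do not determine exact values. The error term cannot be replaced by $O(1)$: see Example \ref{NONRES}. We claim no matching lower bound for moduli outside (i)--(iii).
\end{remark}

\subsection{Comparison With Theorem \ref{CSTHM}}

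For odd squarefree $n$ and $m = 2$, and for $m = 3$, the leading constant drops from $4$ to $2$. For larger $m$ the constant $2$ replaces one which is exponential in $m$. In part e), the factor $m$ is replaced asymptotically by the largest power of $p$ dividing $m$.

The proofs of Theorem \ref{CSTHM}b)--d) make $e_m$ vanish by making several power sums vanish, which is a zero-sum problem in a group of rank at least $2$. We do this only when all but one of the cyclic factors can be kept small. That step extends the idea behind part b) to every degree.

In the remaining case we use the whole hypersurface $e_m = 0$. Modulo a large prime $p$, the vector of power sums of a subsequence of length $t$ is confined to a certain subspace of $\F_p^m$. We show that the section of the hypersurface by this subspace contains either a hyperplane through the origin or an absolutely irreducible nonlinear component. The first alternative imposes a single linear congruence. In the second, the solutions are equidistributed and can be reached by exchanging $o(n)$ terms.

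\subsection{Applications of the Main Theorem}

In \S 3.1 we deduce that
\[ \D(p^s,m) = p^{s+\ord_p m} + O(p^{s(1-\eta)}) \]
for every prime power $p^s$. In \S 3.2 we reduce the error to $p^{1/2+\varepsilon}$ for prime moduli. In \S 3.3 we obtain a linear bound on $\EGZ(n,n,m)$ whenever it is finite, and in \S 3.4 we return to the quadratic polynomials of Bialostocki and Luong.

\section{Proof of the Main Theorem}

We put $\gamma(a) = (a,a^2,\ldots,a^m)$ and
\[ \sigma(X) = \sum_{a \in X} \gamma(a) = (\sigma_1(X),\ldots,\sigma_m(X)). \]

\subsection{Reduction to a Zero-Sum Problem}

We shall use Newton's identities
\begin{equation}
\label{NEWTON}
k\, e_k = \sum_{i=1}^k (-1)^{i-1} e_{k-i}\, \sigma_i.
\end{equation}

\begin{lemma}
\label{VALUATION}
Let $p \mid n$, and put
\[ a_p = \ord_p N, \qquad v = \lfloor \log_p m \rfloor, \qquad b_p = \min\left(a_p, \left\lceil \tfrac{a_p+v}{2} \right\rceil \right). \]
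Let $X$ be a sequence of integers such that $p^{b_p} \mid \sigma_i(X)$ for $1 \leq i < m$ and $p^{a_p} \mid \sigma_m(X)$. Then $\ord_p e_m(X) \geq \ord_p n$.
\end{lemma}

\begin{proof}
For $1 \leq k < m$, (\ref{NEWTON}) gives $\ord_p e_k(X) \geq \max(0,b_p-v)$. So for $1 \leq i < m$ the product $e_{m-i}(X)\sigma_i(X)$ has valuation at least $\max(b_p,2b_p-v) \geq a_p$. By (\ref{NEWTON}) again, $p^{a_p} \mid m\, e_m(X)$.
\end{proof}

\begin{thm}[Alon--Dubiner \cite{AD}]
\label{ADTHM}
There is a constant $c_0 = c_0(m)$ such that for all $d \in \Z^+$, every sequence of at least $c_0 d$ elements of $(\Z/d\Z)^m$ has a zero-sum subsequence of length $d$.
\end{thm}

The next lemma is an instance of the usual inductive method of zero-sum theory.

\begin{lemma}
\label{ZEROSUM}
Suppose $d \mid N \mid t$. Every sequence of at least $t+N+c_0d$ elements of $(\Z/d\Z)^{m-1} \oplus \Z/N\Z$ has a zero-sum subsequence of length $t$.
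\end{lemma}

\begin{proof}
By Theorem \ref{ADTHM} we can remove, one after another, $t/d+N/d-1$ blocks of length $d$, each with sum zero in the quotient $(\Z/d\Z)^m$. The sums of these blocks lie in a cyclic group of order $N/d$. Applying Theorem \ref{EGZTHM} to them $t/N$ times, we get $t/d$ blocks with total sum zero.
\end{proof}

\subsection{Flat and Curved Sections}

Write $[x^m]$ for the coefficient of $x^m$, and let
\[ E(z_1,\ldots,z_m) = [x^m] \exp\left( \sum_{i=1}^m (-1)^{i-1} \frac{z_i x^i}{i} \right) \in \Z[1/m!][z_1,\ldots,z_m]. \]
Then $e_m(X) = E(\sigma(X))$. If $z_i$ is given weight $i$, then $E$ is homogeneous of weight $m$. With respect to ordinary degree, $E$ has no constant term, and its linear, quadratic and leading forms are respectively
\begin{equation}
\label{FORMS}
\frac{(-1)^{m-1}}{m} z_m, \qquad \frac{(-1)^m}{2} \sum_{i=1}^{m-1} \frac{z_i z_{m-i}}{i(m-i)}, \qquad \frac{z_1^m}{m!}.
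\end{equation}

For a nonempty subset $A$ of a field, let $W(A)$ be the span of the vectors $\gamma(a)-\gamma(b)$ with $a,b \in A$. Suppose $m!$ is invertible in the field and $\#A \geq 2$. Then $z_1$ is nonzero on $W(A)$. By (\ref{FORMS}), the restriction of $E$ to $W(A)$ has degree $m$, and each of its linear factors is a scalar multiple of some $z_1-c$.

Let $p > m$. We call a subspace $W \subset \F_p^m$ \textbf{flat} if $E$ vanishes on a linear subspace of $W$ of codimension at most one. We call it \textbf{curved} if $E|_W$ has an absolutely irreducible factor of degree at least two which is defined over $\F_p$.

\begin{prop}
\label{DICHOTOMY}
If $p$ is sufficiently large, then for every nonempty $A \subset \F_p$ the space $W(A)$ is flat or curved.
\end{prop}

We will use several times the standard fact that the geometric component through a smooth rational point of a variety is defined over the ground field. The difficulty in Proposition \ref{DICHOTOMY} is that the origin is singular when all elements of $A$ have the same $m$th power. We treat this case first, in characteristic zero.

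Let $H_m(x)$ be the monic Hermite polynomial, defined by $\exp(xy-y^2/2) = \sum_k H_k(x)y^k/k!$. Its roots are real and simple.

\begin{thm}[Schur \cite{Schur29}, \cite{Schur31}]
\label{SCHUR} \mbox{} \\
a) For even $m > 2$, the polynomial $H_m$ is irreducible over $\Q$. \\
b) The Laguerre polynomial $L_{m-1}^{(1)}(-y) = m\sum_{k=1}^m \binom{m-1}{k-1} y^{k-1}/k!$ is irreducible over $\Q$.
\end{thm}

\begin{lemma}
\label{ROOTS}
Let $a_1,a_2,a_3 \in \C$ be distinct $m$th roots of unity, and let $K = \Q(a_1,a_2,a_3)$. Use $u = z_1$ and $w = z_2$ as coordinates on the plane $\Pi = W(\{a_1,a_2,a_3\})$, and let $f = E|_{\Pi} \in K[u,w]$. Then $f$ is squarefree, and it has an absolutely irreducible factor $G \in K[u,w]$ such that $G = u$ or $\deg G \geq 2$.
\end{lemma}

\begin{proof}
Step 1: The points of $\Pi$ are the vectors $\sum_i s_i \gamma(a_i)$ with $s_1+s_2+s_3 = 0$. By Vandermonde's determinant, $u$ and $w$ are indeed coordinates, and each $z_k$ is a linear form in them. Give $u$ weight $1$ and $w$ weight $2$. For $k \geq 3$ the form $z_k$ has weight less than $k$. Writing $m = 2r+\epsilon$ with $\epsilon \in \{0,1\}$, we see that the part of $m!f$ of highest weight is
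\begin{equation}
\label{HERMITE}
m!\,[x^m] \exp(ux-wx^2/2) = u^{\epsilon} \prod_{i=1}^r (u^2-\theta_i w),
\end{equation}
where $\theta_1,\ldots,\theta_r$ are the squares of the positive roots of $H_m$.

The factors on the right of (\ref{HERMITE}) are distinct and irreducible. So $f$ is squarefree, and the highest weight parts of its absolutely irreducible factors partition the factors of (\ref{HERMITE}). This partition is preserved by $\operatorname{Gal}(\overline{\Q}/K)$.

Step 2: Suppose $m$ is odd. Let $G$ be the factor whose highest weight part is divisible by $u$. It is unique up to a scalar, so we may take it in $K[u,w]$. It remains to show that if $G = u-c$, then $c = 0$.

The value of $f$ at $s(\gamma(a_1)-\gamma(a_2))$ is $[x^m]g$, where
\[ g = \left( \frac{1+a_1x}{1+a_2x} \right)^s. \]
We claim that this vanishes only for purely imaginary $s$. To prove the claim we may rotate $x$ so that $a_1 = e^{i\phi}$ and $a_2 = e^{-i\phi}$, with $\sin\phi \neq 0$. Put $y = 2is\sin\phi$. Then $(1+2x\cos\phi+x^2)g' = yg$, so the numbers $b_k = k[x^k]g$ satisfy
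\[ b_0 = 0, \qquad b_1 = y, \qquad b_{k+1}+2b_k\cos\phi+b_{k-1} = \frac{y}{k}\, b_k \quad (k \geq 1). \]
Suppose $b_m = 0$ and $y \neq 0$. Multiply the recurrence by $\overline{b_k}$ and sum over $1 \leq k < m$. The left side is real and the right side is a positive multiple of $y$. So $y$ is real, proving the claim.

If $u-c$ divides $f$, it follows that $c/(a_1-a_2)$ is purely imaginary, and likewise $c/(a_1-a_3)$. Three points of a circle are not collinear, so $c = 0$.

Step 3: Suppose $m = 4$. After scaling, the three roots are $1,i,-i$, so $z_3 = w-u$ and $z_4 = 0$. Then
\[ 24f = 3w^2+(8u-6u^2)w+u^4-8u^2. \]
The discriminant with respect to $w$ is $8u^2(3u^2-12u+20)$, which is not a square in $\C[u]$. So $f$ is absolutely irreducible.

Step 4: Suppose $m = 2r$ with $r \geq 3$. Again we show that $f$ is absolutely irreducible. The $\theta_i$ are the roots of
\[ h(y) = \sum_{k=0}^r (-1)^{r-k} \frac{(2r)!}{2^{r-k}(r-k)!\,(2k)!}\, y^k. \]
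Since $h(x^2) = H_m(x)$, the Galois group $\Gamma$ of $h$ over $\Q$ is transitive by Theorem \ref{SCHUR}a).

Following Schur's method, we find a long cycle in $\Gamma$. There is an odd prime $q$ with $2r/3 < q \leq r$. For $r \leq 37$ one of $3,5,7,11,17,23,29$ works, and for larger $r$ we use Nagura's theorem \cite{Nagura} that $(x,6x/5)$ contains a prime when $x \geq 25$. We have $\ord_q (2r)! = 2$. The coefficient of $y^k$ in $h$ therefore has valuation $1$ for $k = 0$ and valuation $0$ for $k = q$. For $0 < k < q$ its valuation is positive, because $r-k \geq q$ and $2k \geq q$ cannot both hold. By the Newton polygon, $h$ has a root of $q$-adic valuation $1/q$, so $q \mid \#\Gamma$. As $q > r/2$, the group $\Gamma$ contains a $q$-cycle. A transitive group of degree $r$ containing a cycle of prime length greater than $r/2$ is primitive.

The Galois group $\Gamma_K$ of $h$ over $K$ is normal in $\Gamma$, of index dividing $\varphi(m)$. We have $q \nmid \varphi(m)$, since $q^2 > m$ and every prime congruent to $1$ modulo $q$ is odd and exceeds $r$. So $\Gamma_K$ contains the $q$-cycle. Being a nontrivial normal subgroup of a primitive group, $\Gamma_K$ is transitive, and hence it too is primitive.

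By Step 1, either $f$ is absolutely irreducible or it is a product of $r$ factors conjugate over $K$. In the second case one of them vanishes at the origin, so all do, and $f$ vanishes there to order at least $3$. But for real $s_1,s_2,s_3$, not all zero, we have $z_{m-i} = \overline{z_i}$, and the quadratic form in (\ref{FORMS}) is positive. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{DICHOTOMY}]
Put $W = W(A)$. If $\dim W \leq 1$, then $W$ is flat because $E(0) = 0$. So we may assume $\#A \geq 3$.

If $z_m$ is nonzero on $W$, then by (\ref{FORMS}) the origin is a smooth point of $E|_W = 0$. The absolutely irreducible factor vanishing there is defined over $\F_p$. If it is linear then $W$ is flat, and otherwise $W$ is curved.

Suppose $z_m$ vanishes on $W$. Then all elements of $A$ have the same nonzero $m$th power, and after scaling we may assume that they are $m$th roots of unity. Choose three of them, and let $\Pi \subset W$ be the corresponding plane. They generate a group of some order $k$ dividing $m$ and $p-1$. So they are the reductions of three complex roots of unity, generating the $k$th cyclotomic field $K$, modulo a prime of $K$ with residue field $\F_p$.

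Only finitely many complex triples occur. By the theorem of Noether and Ostrowski \cite[Ch.~V]{Schmidt}, an absolutely irreducible polynomial over a number field remains so modulo all but finitely many primes. Thus for large $p$, Lemma \ref{ROOTS} gives an absolutely irreducible factor $G$ of $E|_{\Pi}$, of multiplicity one and defined over $\F_p$, with $G = u$ or $\deg G \geq 2$.

Exactly one absolutely irreducible factor $F$ of $E|_W$ has its restriction to $\Pi$ divisible by $G$. So $F$ may be taken to be defined over $\F_p$. If $\deg F \geq 2$, then $W$ is curved. If $F = z_1-c$, then $G = u$ and $c = 0$, so $W$ is flat.
\end{proof}

\subsection{Points in Boxes}

For a nonempty set $Y \subset \F_p^d$, its \textbf{bias} is the largest absolute value of the average over $Y$ of a nontrivial additive character.

\begin{thm}[Lang--Weil \cite{LW}, Deligne \cite{Deligne}, Bombieri \cite{Bombieri}]
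\label{WEIL}
There is a constant $c_1 = c_1(m) \geq 1$ such that the following holds for all large $p$. Let $d \leq m$, and let $F \in \F_p[x_1,\ldots,x_d]$ be absolutely irreducible with $2 \leq \deg F \leq m$. Then the zero set of $F$ in $\F_p^d$ is nonempty and has bias at most $c_1p^{-1/2}$.
\end{thm}

This combines two standard estimates. The hypersurface has $p^{d-1}+O(p^{d-3/2})$ points. A nonzero linear form is nonconstant on it, so the associated exponential sum is $O(p^{d-3/2})$.

\begin{lemma}
\label{BOX}
Let $Q$ be squarefree. For each $p \mid Q$ let $Y_p \subset \F_p^m$ be nonempty, with bias at most $c_1p^{-1/2}$. Let $\ell$ be an integer with
\[ \ell > 2^m (2c_1)^{\omega(Q)}\, Q^{1-1/(2m)}. \]
Then there is $y \in \{0,\ldots,2\ell\}^m$ whose reduction lies in $Y_p$ for every $p \mid Q$.
\end{lemma}

\begin{proof}
Let $\nu$ be the uniform probability measure on $Y = \prod_p Y_p \subset (\Z/Q\Z)^m$. If a character $\xi$ has order $q$, then $|\hat\nu(\xi)| \leq c_1^{\omega(Q)}q^{-1/2}$. Let $b,b'$ be independent uniform elements of $\{0,\ldots,\ell-1\}^m$, and let $\beta$ be the law of $b$ modulo $Q$. For $q \mid Q$, Parseval's identity gives
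\[ \sum_{q\xi = 0,\ \xi \neq 0} |\hat\beta(\xi)|^2 = q^m \Pr(b \equiv b' \bmod q) - 1 \leq \left(1+\frac{q}{\ell}\right)^m - 1 \leq 2^m \max\left(\frac{q}{\ell},\frac{q^m}{\ell^m}\right). \]
Put $\rho = Q^{1-1/(2m)}/\ell < 1$. Both $q^{1/2}/\ell$ and $q^{m-1/2}/\ell^m$ are at most $\rho$. Summing over the divisors $q$ of $Q$, we get
\[ \sum_{\xi \neq 0} |\hat\beta(\xi)|^2\, |\hat\nu(\xi)| \leq 2^m(2c_1)^{\omega(Q)}\rho < 1. \]
Hence $\sum_{\xi} \hat\beta(\xi)^2\, \overline{\hat\nu(\xi)} \neq 0$. So the support of $\beta * \beta$ meets $Y$.
\end{proof}

\subsection{Disjoint Blocks With Equal Sums}

Erd\H os and S\'ark\"ozy \cite{ES} used sunflowers to find progressions among subset sums. We need the common difference to be nondegenerate, and we arrange this with Erd\H os's dilation argument for sum-free sets \cite{Erdos}.

\begin{lemma}
\label{SUNFLOWER}
Let $h \in \Z^+$, let $p > h$ be prime, and let $\lambda_1,\lambda_2 : G \to \F_p$ be homomorphisms from a finite commutative group. Let $g_1,\ldots,g_M \in G$ satisfy $\lambda_i(g_j) \neq 0$ for all $i,j$. Let $k$ be an integer with
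\[ 2 \leq k \leq \frac{M}{4h^4 (\#G)^{1/h}}. \]
Then there are $k$ disjoint nonempty subsequences, all of the same length at most $h$ and all with the same sum $z$, such that $\lambda_1(z) \neq 0$ and $\lambda_2(z) \neq 0$.
\end{lemma}

\begin{proof}
Let $I = \{1,\ldots,\lfloor (p-1)/h \rfloor\} \subset \F_p$, so $\#I \geq (p-1)/(2h)$. By averaging over $r_1,r_2 \in \F_p^{\times}$, we can choose them so that $M' \geq M/(4h^2)$ indices $j$ have $r_1\lambda_1(g_j) \in I$ and $r_2\lambda_2(g_j) \in I$. Neither $\lambda_i$ vanishes on a nonempty sum of at most $h$ of these terms.

These indices have at least $(M'/h)^h \geq (hk)^h\, \#G$ subsets of size $h$. So more than $h!(k-1)^h$ of the subsets have a common sum. By the Erd\H os--Rado Sunflower Lemma \cite{ER}, some $k$ of those have all their pairwise intersections equal to one set. Remove this set from each of them.
\end{proof}

\subsection{Proof of the Upper Bound}

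\begin{proof}[Proof of Theorem \ref{MAIN}a)]
For bounded $n$ the result follows from (\ref{NEWTON}) and Lemma \ref{ZEROSUM} with $d = N$. So we assume that $n$ is large. Put
\[ \delta = \frac{1}{11m}, \qquad h = 22m^2, \qquad \mu = n^{1-\delta}, \qquad \omega = \omega(n). \]
We use freely that $c^{\omega} = n^{o(1)}$ for every constant $c \geq 1$. Fix $p_0 > h$ such that Proposition \ref{DICHOTOMY} and Theorem \ref{WEIL} hold for $p > p_0$. Let $P$ be the set of primes $p > p_0$ with $\ord_p n = 1$. Let $S$ be a sequence of at least $t+N+Cn^{1-\eta}$ integers, with $C$ a large constant.

Step 1: For $p \in P$ let $W_p = W(A_p)$, where $A_p$ is the set of residues modulo $p$ of the terms of $S$. Suppose there are $p \in P$, a linear form $\lambda$ on $\F_p^m$ which is nonzero on $W_p$, and $c \in \F_p$, such that $\lambda(\gamma(a)) \neq c$ for fewer than $\mu$ terms $a$. Delete those terms and recompute all the spaces. Then $\dim W_p$ drops, and no other dimension rises.

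So this can happen at most $m\omega$ times, and we lose $O(n^{1-\eta})$ terms in all. We continue to write $S$ for what remains. It has at least $t+N+(C/2)n^{1-\eta}$ terms, and for $p \in P$ it satisfies
\begin{equation}
\label{ROBUST}
\#\{a \in S \mid \lambda(\gamma(a)) \neq c\} \geq \mu \quad \text{whenever } \lambda|_{W_p} \neq 0 \text{ and } c \in \F_p.
\end{equation}
If $X$ is a subsequence of $S$ of length $t$, then $\sigma(X)$ reduces into $W_p$, because $p \mid t$.

Call $p \in P$ flat if $W_p$ is flat. Let $Q$ be the product of the other primes in $P$. By Proposition \ref{DICHOTOMY}, $W_p$ is curved for each $p \mid Q$. Put $R = N/Q$, so that $\gcd(Q,R) = 1$.

Step 2: Suppose $R \geq n^{3\delta}$. With the notation of Lemma \ref{VALUATION}, let $d$ be the product of $p^{b_p}$ over all primes $p \mid n$ other than the flat ones. Then $d \mid N$. A prime $p > p_0$ which divides $R$ and is not flat has $a_p \geq 2$, so $b_p = \lceil a_p/2 \rceil \leq 2a_p/3$. For $p \leq p_0$ we have $p^{b_p} = O(p^{a_p/2})$. Hence
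\[ d = O(QR^{2/3}) = O(NR^{-1/3}) = O(n^{1-\delta}). \]

For each flat $p$ choose a linear form $\lambda_p$ such that $E$ vanishes on $W_p \cap \ker \lambda_p$. Define $\psi : \Z \to \Z/N\Z$ by $\psi(a) \equiv \lambda_p(\gamma(a)) \pmod p$ for flat $p$ and $\psi(a) \equiv a^m \pmod{p^{a_p}}$ for the other $p \mid n$. Apply Lemma \ref{ZEROSUM} to the elements
\[ (a,\ldots,a^{m-1},\psi(a)) \in (\Z/d\Z)^{m-1} \oplus \Z/N\Z \qquad (a \in S). \]
We get a subsequence $X$ of length $t$. Every flat prime divides $e_m(X)$ by the choice of $\lambda_p$, and Lemma \ref{VALUATION} handles the other primes. So $n \mid e_m(X)$.

From now on we assume $R < n^{3\delta}$.

Step 3: A \textbf{swap} is a pair $(A,B)$ of disjoint subsequences of $S$ with $1 \leq \#A = \#B \leq h$. Let $k$ be the largest multiple of $R$ not exceeding $\mu/(16h^4N^{\delta})$, so $k \asymp n^{1-2\delta}$. A \textbf{family} consists of $k$ disjoint swaps which have the same length, the same $\sigma(A)$ modulo $N$ and the same $\sigma(B)$ modulo $N$. Its \textbf{difference} is $\sigma(A)-\sigma(B) \in (\Z/N\Z)^m$, which reduces into $W_p$ for every $p \mid Q$.

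We claim that there are at most $m\omega$ disjoint families whose differences span $W_p$ for every $p \mid Q$. Suppose that the families chosen so far do not span some $W_p$. Choose a linear form $\lambda$ which vanishes on their differences and is nonzero on $W_p$. The number of terms used so far is at most $2hkm\omega \leq \mu/2$.

Among the unused terms take a maximal collection of disjoint pairs $(a,b)$ with $\lambda(\gamma(a)) \neq \lambda(\gamma(b))$. Then $\lambda \circ \gamma$ is constant on the terms left over, so by (\ref{ROBUST}) there are at least $\mu/4$ pairs. Apply Lemma \ref{SUNFLOWER} to the elements $(\gamma(a),\gamma(b))$ of $G = (\Z/N\Z)^{2m}$, taking both homomorphisms to be $(z,z') \mapsto \lambda(z-z')$. Since $(\#G)^{1/h} = N^{\delta}$, we get a new family on whose difference $\lambda$ does not vanish. Each prime needs at most $m$ such steps, proving the claim. We write $z_f$ for the difference of the family $f$.

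Step 4: We find vectors
\[ w_j = \sum_f k_{jf}\, z_f \quad (1 \leq j \leq m), \qquad k_{jf} \in \Z, \quad 0 \leq k_{jf} \leq \omega 4^{\omega}, \]
which span $W_p$ for all $p \mid Q$ at once.

Given $w_1,\ldots,w_{j-1}$, let $V_p$ be their span modulo $p$. Start with $w = 0$ and go through the primes with $V_p \neq W_p$. At the prime $p$, choose $f$ with $z_f \notin V_p$ and replace $w$ by $w+xz_f$. We want the new vector to lie outside $V_{p'}$ for $p' = p$ and for every $p'$ already treated. Each such $p'$ excludes at most one residue class of $x$ modulo $p'$. By inclusion-exclusion, among $L$ consecutive integers at least $2^{-\omega}L-2^{\omega}$ are allowed, so we may take $0 \leq x \leq 4^{\omega}$. Let $w_j$ be the final $w$. It enlarges every $V_p$ which is not yet $W_p$, so $m$ rounds suffice.

Step 5: Let $B^*$ be the union of the $B$'s of all our swaps. Since $R \mid k$, both $\#B^*$ and $\sigma(B^*)$ are divisible by $R$. The swaps occupy $o(n)$ terms, $R = o(n)$ and $\#S \geq t+N$. So by Theorem \ref{ADTHM} we can adjoin to $B^*$ blocks of $R$ unused terms, each with $\sigma \equiv 0 \pmod R$, until we reach a sequence $X_0$ with
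\[ \#X_0 = t, \qquad \sigma(X_0) \equiv 0 \pmod R. \]

For $p \mid Q$, let $Z_p \subset W_p$ be the zero set of a nonlinear absolutely irreducible factor of $E|_{W_p}$ defined over $\F_p$. Let $Y_p \subset \F_p^m$ be the preimage of $Z_p$ under
\[ y \mapsto \sigma(X_0) + R\sum_{j=1}^m y_j w_j. \]
This map is an affine surjection onto $W_p$. A character which is nontrivial on the kernel of its linear part has average zero on $Y_p$, and every other character comes from $W_p$. So by Theorem \ref{WEIL}, $Y_p$ is nonempty and has bias at most $c_1p^{-1/2}$. Lemma \ref{BOX} gives $y \in \Z^m$, reducing into every $Y_p$, with $0 \leq y_j \leq n^{1-1/(2m)+o(1)}$.

In the family $f$, choose $R\sum_j y_jk_{jf}$ swaps and replace each $B$ by the corresponding $A$. There are enough swaps, because $5\delta < 1/(2m)$ gives
\[ R\sum_j y_jk_{jf} \leq n^{3\delta+1-1/(2m)+o(1)} \leq k. \]
This turns $X_0$ into a subsequence $X$ of length $t$ with
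\[ \sigma(X) \equiv \sigma(X_0)+R\sum_j y_jw_j \pmod N. \]
For $p \mid Q$ this vector reduces into $Z_p$, so $Q \mid e_m(X)$. Also $\sigma(X) \equiv 0 \pmod R$, so (\ref{NEWTON}) gives $R \mid m\,e_m(X)$, and thus $n/Q$ divides $e_m(X)$. Hence $n \mid e_m(X)$.
\end{proof}

\subsection{Proof of the Lower Bound}

\begin{lemma}
\label{BINOMIAL}
Let $\ell \geq m$ and $s \geq 1$. If $p^s \mid \binom{\ell}{m}$, then $p^{s+\ord_p m}$ divides $\ell-j$ for some $0 \leq j < m$.
\end{lemma}

\begin{proof}
Choose $0 \leq j < m$ maximizing $\ord_p(\ell-j)$. For the other $0 \leq i < m$ we have $\ord_p(\ell-i) \leq \ord_p(i-j)$. Therefore
\[ \ord_p \binom{\ell}{m} \leq \ord_p(\ell-j) + \ord_p \frac{j!\,(m-1-j)!}{m!} \leq \ord_p(\ell-j)-\ord_p m. \qedhere \]
\end{proof}

\begin{lemma}
\label{ROOTLESS}
Let $m \geq 3$, and put
\[ M(y,c) = \sum_{k=1}^m \binom{m-1}{k-1} \frac{(y-c)(y-2c)\cdots(y-(k-1)c)}{k!}. \]
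For every large prime $p$ there is $c \in \F_p^{\times}$ such that $M(y,c)$ has no root $y \in \F_p$.
\end{lemma}

\begin{proof}
The Binomial Theorem gives
\begin{equation}
\label{MEIXNER}
[x^m]\left(1+\frac{cx}{1-x}\right)^s = sc\, M(sc,c).
\end{equation}
In particular $M(y,1) = (y+1)\cdots(y+m-1)/m!$.

The leading coefficient of $M$ in $y$ is constant, and $M(y,0)$ is irreducible over $\Q$ by Theorem \ref{SCHUR}b). So $M$ is irreducible over $\Q$. It has the smooth rational point $(-1,1)$, so it is absolutely irreducible, and it remains so modulo large $p$. Let $\nu(c)$ be the number of roots of $M(y,c)$ in $\F_p$. By Weil's bound \cite{LW},
\[ \sum_c \nu(c) = p+O(\sqrt p). \]
The curve $M(y,c) = M(y',c) = 0$ has the smooth point $(y,y',c) = (-1,-2,1)$. The component through this point is defined over $\F_p$ and does not lie in the plane $y = y'$. Hence
\[ \sum_c \nu(c)(\nu(c)-1) \geq p-O(\sqrt p). \]
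Since $\nu(c) < m$, at least $p/m^2-O(\sqrt p)$ values of $c$ have $\nu(c) \geq 2$. By the first estimate, at least $p/m^2-O(\sqrt p)$ values have $\nu(c) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}b)]
(i) If $t < m$, then $N < m$ and the bound is trivial. Otherwise take $t-m$ zeros and $N-1$ ones, as in \cite{CS}. A subsequence of length $t$ has $e_m = \binom{\ell}{m}$ for some $m \leq \ell < N$. By Lemma \ref{BINOMIAL} this is not divisible by $n$.

In the other two cases $N = n$. We take $n-1$ copies of an integer $a$ and $t-1$ copies of $-1$. A subsequence $X$ of length $t$ contains $s$ copies of $a$, where $1 \leq s \leq n-1$. We choose $a$ so that $n \nmid e_m(X)$ for all such $s$, which gives $\EGZ(t,n,m) \geq t+n-1$.

(ii) Take $a = 1$. Then $2e_2(X) = (2s-t)^2-t \equiv 4s^2 \not\equiv 0 \pmod n$.

(iii) Choose $p_1 \geq m$ such that Lemma \ref{ROOTLESS} holds for $p > p_1$. Choose $c \in \Z$ satisfying its conclusion modulo every $p \mid n$, and take $a = c-1$. Since $n \mid t$ and $\gcd(n,m!) = 1$, we have $(1-x)^t \equiv 1$ modulo $(n,x^{m+1})$. So (\ref{MEIXNER}) gives
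\[ e_m(X) = [x^m](1+ax)^s(1-x)^{t-s} \equiv sc\,M(sc,c) \pmod n. \]
The factor $c\,M(sc,c)$ is a unit modulo $n$, and $n \nmid s$.
\end{proof}

\section{Applications}

\subsection{Higher Degree Davenport Constants}

\begin{thm}
\label{DAVENPORT} \mbox{} \\
a) For all $n$ we have $\D(n,m) \leq N+O(n^{1-\eta})$. \\
b) For every prime power $p^s$ we have
\[ p^{s+\ord_p m} \leq \D(p^s,m) \leq p^{s+\ord_p m}+O(p^{s(1-\eta)}). \]
\end{thm}

\begin{proof}
a) Combine Theorem \ref{CSTHM}a) with Theorem \ref{MAIN}a) for $t = mN$. \\
b) By Lemma \ref{BINOMIAL}, the sequence of $N-1$ ones gives the lower bound.
\end{proof}

Caro and Schmitt ask to what extent equality holds in Theorem \ref{CSTHM}a), as it does in degree one by a theorem of Caro and Gao. Theorems \ref{MAIN} and \ref{DAVENPORT} show that for every prime power $n$ and every multiple $t$ of $N$, it holds up to $O(n^{1-\eta})$.

\subsection{Prime Moduli}

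For the Davenport constant modulo a prime, two families of blocks are enough, and the error term improves.

\begin{thm}
Let $0 < \varepsilon < 1/2$. If $p$ is a prime which is large in terms of $m$ and $\varepsilon$, then $p \leq \D(p,m) \leq p+\lceil p^{1/2+\varepsilon} \rceil$.
\end{thm}

\begin{proof}
The lower bound is in Theorem \ref{DAVENPORT}. In this proof constants may depend on $\varepsilon$. Put $\mu = p^{1/2+\varepsilon}$ and $h = \lceil 4m/\varepsilon \rceil$. Suppose that a sequence $S$ of at least $p+\mu$ elements of $\F_p$ has no subsequence of length at least $m$ with $e_m = 0$. Then $0 \notin S$, and no value occurs $p$ times.

Step 1: We choose $\ell_1$ disjoint blocks with a common vector of power sums $U \in \F_p^m$ such that $U_1U_m \neq 0$. If some value occurs at least $p/4$ times, we scale it to $1$ and take its copies as the blocks. Otherwise Lemma \ref{SUNFLOWER} provides $\ell_1 \asymp p^{1-\varepsilon/4}$ such blocks, occupying $o(p)$ terms.

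Step 2: Put $\lambda_i(z) = U_1z_i-U_iz_1$, where $i \in \{2\}$ if $m$ is even and $i \in \{2,3\}$ if $m$ is odd. Call a term $a$ good if it is unused and $\lambda_i(\gamma(a)) \neq 0$ for these $i$. We claim that at least $\mu/2$ terms are good.

In the first case of Step 1 the excluded values are $1$ and, when $m$ is odd, $-1$. For odd $m$ the value $-1$ occurs fewer than $m$ times, since $[x^m](1-x^2)^m = 0$. In the second case at most three nonzero values are excluded, each occurring fewer than $p/4$ times. The claim follows in both cases.

Lemma \ref{SUNFLOWER} now gives $\ell_2 \asymp p^{1/2+3\varepsilon/4}$ disjoint blocks of good terms with a common vector $V$ such that each $\lambda_i(V) \neq 0$.

Step 3: Since $U_m \neq 0$, the curve $E(y_1U+y_2V) = 0$ is smooth at the origin. Suppose the component through the origin is a line. By (\ref{FORMS}) it is the line $U_1y_1+V_1y_2 = 0$, so $E(yz)$ vanishes identically in $y$ for $z = U_1V-V_1U$. Here $z_1 = 0$ and $z_i = \lambda_i(V)$. But the coefficient of $y^{\lfloor m/2 \rfloor}$ in $E(yz)$ is a nonzero multiple of $z_2^{m/2}$ for even $m$, and of $z_3z_2^{(m-3)/2}$ for odd $m$. This is a contradiction.

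So by Theorem \ref{WEIL} the points of this component have bias at most $c_1p^{-1/2}$. Let
\[ B = \{m,\ldots,m+\lfloor \ell_1/4 \rfloor\} \times \{0,\ldots,\lfloor \ell_2/2 \rfloor\} \subset \F_p^2. \]
The squared absolute values of the Fourier coefficients of the uniform measure on $B$ sum to $p^2/\#B = O(p^{1/2-\varepsilon/2})$. As in Lemma \ref{BOX}, it follows that $B+B$ contains a point $(y_1,y_2)$ of the curve. Then $y_1$ blocks of the first kind and $y_2$ of the second form a subsequence of length at least $m$ with $e_m = 0$, contrary to assumption.
\end{proof}

The least quadratic nonresidue already appears in the lower bounds of Bialostocki and Luong \cite{BL09}. The next example is of the same kind. It extends the bound $\D(p,2) \geq p+2$ of \cite{CGS}.

\begin{example}
\label{NONRES}
Let $p \equiv 3 \pmod 4$ be prime, and let $n_p$ be its least quadratic nonresidue. In $\F_p$ take $p-1$ copies of $1$ and $n_p$ copies of $1/2$. A subsequence with $s$ ones and $j$ halves has
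\[ 8e_2 = (2s+j-1)^2+j-1. \]
For $j \leq 1$ this vanishes only if $s+j < 2$. For $2 \leq j \leq n_p$ it never vanishes, because $1-j$ is a nonresidue. So $\D(p,2) \geq p+n_p$, and by Theorem \ref{CSTHM}a) we get $\EGZ(p,p,2) \geq 2p+n_p-2$. By quadratic reciprocity and Dirichlet's theorem, $n_p$ is unbounded on these primes.
\end{example}

\subsection{Moduli Not Prime to the Degree}

Let $n \geq m$. Constant sequences show that $\EGZ(n,n,m)$ can be finite only if $n \mid \binom{n}{m}$. This holds when $\gcd(n,m) = 1$, and also in some other cases, such as $n = 10$, $m = 4$.

\begin{cor}
Suppose $n \geq m$ and $n \mid \binom{n}{m}$. Write $n = n_0n_1$, where $n_1$ is the largest divisor of $n$ prime to $m$. Then $n_0 \leq m^{\omega(m)}$ and
\[ \EGZ(n,n,m) \leq (n_0+1)n+O(n^{1-\eta}). \]
\end{cor}

\begin{proof}
Let $p \mid n_0$ and $s = \ord_p n$. By Lemma \ref{BINOMIAL}, $p^{s+1} \mid n-j$ for some $0 \leq j < m$. Then $j \neq 0$ and $p^s \mid j$, so $p^s < m$. This bounds $n_0$.

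Among $n_0\,\EGZ(n,n_1,m)$ integers, at least $\EGZ(n,n_1,m)$ lie in one class $a$ modulo $n_0$. Some $n$ of these form a sequence $X$ with $n_1 \mid e_m(X)$. Also $e_m(X) \equiv \binom{n}{m}a^m \equiv 0 \pmod{n_0}$. Now apply Theorem \ref{MAIN}a) to the modulus $n_1$ with $t = n$.
\end{proof}

\subsection{Quadratic Symmetric Polynomials}

\begin{cor}
There is an absolute constant $C$ with the following property. Let $p$ be prime, and let $a,b,c \in \F_p$ with $ab \neq 0$. Every sequence of at least $2p+Cp^{23/24}$ elements of $\F_p$ has a subsequence $X$ of length $p$ such that
\[ a\,\sigma_1(X)^2+b\,\sigma_2(X)+c\,\sigma_1(X) = 0. \]
\end{cor}

\begin{proof}
Theorem \ref{ADTHM} covers bounded $p$. For large $p$ we follow \S 2.5 with $m = 2$ and $t = n = p$, replacing $E$ by $az_1^2+bz_2+cz_1$. A proper subspace of $\F_p^2$ is flat, because this polynomial vanishes at the origin. The whole plane is curved, because the polynomial is absolutely irreducible. In the flat case Step 2 applies with $d = 1$, and otherwise Steps 3--5 apply with $R = 1$. No other property of $E$ is used in these two cases.
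\end{proof}

\end{document}
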